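\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}

\title{The Contractibility of Preferential Attachment\\ Clique Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the clique complex of a preferential attachment graph is contractible. Weinberger conjectured that the infinite complex is contractible if the number of edges sent by each new node slowly increases. For arbitrary growth and nonpositive attachment parameters, we prove a zero-one law: depending on an explicit series, the complex is almost surely contractible or almost surely has an infinite Betti number. Under slow growth, the conjecture holds if the degree exponent tends to $2$ and fails if it tends to a larger value. For the finite complex with $T$ nodes and $m$ edges per node, we find the sharp threshold in $m$, including its constant, for $q$-homotopy-connectedness and for contractibility. This is done for every $q$ and every degree exponent. In contrast with Erd\H{o}s--R\'enyi clique complexes, homotopy and homology vanish together, and there are only finitely many distinct thresholds.
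\end{abstract}

\section{Introduction}

Preferential attachment graphs are the standard models of growing networks with power-law degrees \cite{BA}. Each arriving node sends $m$ edges to earlier nodes and prefers those of high degree. A parameter $\delta>-m$ tunes this preference. The higher-order structure of the network is recorded by its \emph{clique complex}, which has a simplex for every finite set of pairwise adjacent nodes.

Siu, Samorodnitsky, Yu and He \cite{SSYH} found the growth rates of the expected Betti numbers of this complex for fixed $m$. They also recorded a conjecture of Weinberger: if nodes arrive forever and the number of edges per node slowly increases, then later nodes fill every hole and the infinite complex is contractible.

Siu \cite{Siu} studied the infinite complex for constant $m$. Call a space \emph{$q$-homotopy-connected} if its homotopy groups vanish in dimensions $0,\dots,q$, and write
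\begin{equation}\label{eq:x}
x=x(\delta,m)=\frac{m+\delta}{2m+\delta}\in(0,1).
\end{equation}
The degree exponent is $1+1/(1-x)$, so small $x$ means strong preference. Siu showed that the infinite complex is $q$-homotopy-connected when $m\ge 2q+2$ and $x\le 1/(2q+2)$, that the bound on $x$ is tight, and that the complex is not contractible. Two questions remain. What happens when the number of edges grows, as in the conjecture? And when is a \emph{finite} network homotopy-connected or contractible? We answer both.

\subsection{Highlights of the Main Results}

Theorem \ref{thm:infinite} concerns the infinite complex in which node $t$ has its own parameters $m_t\to\infty$ and $\delta_t\le0$. These determine an explicit sequence $\lambda_t$, the rate at which node $t$ links to a fixed node. The complex is almost surely contractible if $\sum_t\lambda_t^k$ diverges for every $k$. Otherwise it almost surely has an infinite Betti number. No regularity of $m_t$ or $\delta_t$ is needed. If $m_t=t^{\alpha+o(1)}$ and $x(\delta_t,m_t)\to x$, the criterion reads
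\[
\alpha\ge \frac{x}{1-x}.
\]
So Weinberger's conjecture is true for Price's rule \cite{Price}, where attachment is proportional to in-degree plus a constant, and false if $\delta$ or $\delta/m$ is held fixed. The theorem also covers some sparse graphs. For the Barab\'asi--Albert rule with independent out-degrees of finite mean, the infinite complex is contractible exactly when the out-degree has infinite variance.

Theorem \ref{thm:finite} concerns the complex with $T$ nodes, fixed $\delta/m$ and $m=m(T)$. It gives the sharp threshold for $q$-homotopy-connectedness, which has order
\[
(T^q\log T)^{1/(q+1)},\qquad T^x,\qquad\text{or}\qquad T^x(\log T)^{1-x}
\]
according as $(q+1)(1-x)$ is less than, equal to or greater than $1$. The last case includes contractibility. For example, the Barab\'asi--Albert complex ($\delta=0$) becomes simply connected at $m=\sqrt{6T}$, and it becomes contractible at an explicit multiple of $\sqrt{T\log T}$.

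\subsection{Intuition for the Results}

If every finite set of nodes has a common neighbor, the infinite complex is clearly contractible. The converse is the difficulty. A hole with no cone point may still be filled by many nodes acting together, and such fillings become available as $m_t$ grows. We therefore do not try to locate a surviving hole. Instead we show that finiteness of the Betti numbers, if it had positive probability, would survive all reroutings of a few edges of some late node. This would force a certain link to have finitely many components, whereas it has infinitely many.

In the finite complex, the oldest nodes form a large clique. Any other simplex can be pushed towards this clique as long as its nodes have an older common neighbor. The last obstructions are maximal cliques of young nodes. When $(q+1)(1-x)<1$, the common neighbors that remove these obstructions are ordinary nodes. When $(q+1)(1-x)>1$, they are about $\log T$ hubs, and the threshold comes from a large deviation problem.

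\subsection{Paper Outline}

Section \ref{sec:lit} reviews related work. Sections \ref{sec:setup} and \ref{sec:main} give the model and the results. Section \ref{sec:prelim} states preliminary facts, which are proved in Section \ref{sec:prelimproofs}. Section \ref{sec:inter} contains the intermediate results, and Section \ref{sec:proofs} deduces the main theorems. Section \ref{sec:future} lists open problems.

\section{Literature Review}\label{sec:lit}

The closest works are \cite{SSYH,Siu}, both for constant $m$. The first builds on the subgraph counts of \cite{GS}. The second obtains homotopy-connectedness from common neighbors through Barmak's criterion \cite{Farber}. Betti numbers of a spatial scale-free model are studied in \cite{HJ}. Infinite limits of preferential attachment graphs were considered in \cite{KK}. Elwes \cite{Elwes} studied a variant with linearly growing out-degrees whose limit is the Rado graph, which has a contractible clique complex. Random out-degrees were studied in \cite{DEHH}. We know of no earlier sharp threshold for a homotopy property of a finite scale-free complex.

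For the clique complex of $G(n,p)$, Kahle \cite{K14} showed that rational cohomology in dimension $q$ vanishes at $np^{q+1}=(q/2+1)\log n$, when the last maximal $q$-simplices disappear. Our first regime is the counterpart of this theorem, and it recovers his constant formally as $x\to1$. Homotopy behaves differently in that model. The group $H_1$ vanishes near $p=n^{-1/2}$, but the fundamental group survives up to $p=n^{-1/3-\eps}$ \cite{Babson,CFH} and vanishes for $p\ge(1+\eps)n^{-1/3}$ \cite{CPSTZ}. Linial--Meshulam complexes have a similar gap \cite{BHK,LP}. Theorem \ref{thm:finite} shows that preferential attachment has no such gap.

Several of our tools are known. The P\'olya urn representation is due to \cite{BBCS}; see \cite{Sen} for varying parameters. Lemma \ref{lem:core} is a descending-link argument related to the lexicographic matching in \cite{K09}, and octahedral spheres are used as witnesses in \cite{K09,SSYH}. Our rerouting argument is in the spirit of insertion tolerance in percolation \cite{LS}.

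\section{Setup}\label{sec:setup}

\begin{definition}
Let $m_2,m_3,\dots$ be positive integers, let $\delta_t>-m_t$ for $t\ge2$, and put $\delta_1=\delta_2$. The graph $G(2)$ has $m_2$ edges from node $2$ to node $1$. To form $G(t)$, node $t$ sends $m_t$ edges one at a time. Each goes to a node $v<t$ with probability proportional to the current degree of $v$ plus $\delta_v$. Let $G(\infty)=\bigcup_tG(t)$. For $T\le\infty$, let $X(T)$ be the clique complex of the simple graph underlying $G(T)$.
\end{definition}

For constant sequences this is the complex $X(T,\delta,m)$ of \cite{Siu}. For $t\ge2$ put
\[
a_t=m_t+\delta_t,\qquad W_2=2a_2,\qquad W_{t+1}=W_t+m_{t+1}+a_{t+1}.
\]
Thus $W_t$ is the total attachment weight in $G(t)$. With $\Pi_1=1$, define
\begin{equation}\label{eq:lambda}
\Pi_t=\prod_{s=2}^t\Big(1-\frac{a_s}{W_s}\Big),\qquad \lambda_t=m_t\Pi_{t-1},\qquad
k^*=\inf\Big\{k\in\{1,2,\dots\}:\sum_t\lambda_t^k<\infty\Big\},
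\end{equation}
where $\inf\emptyset=\infty$.

Homology groups $H_j$ and Betti numbers $\beta_j$ are taken over an arbitrary fixed field. The \emph{link} of a clique is the clique complex on its common neighbors. We read ``$\infty$-homotopy-connected'' as ``contractible'', as Whitehead's theorem permits. We write a.a.s.\ for ``with probability tending to $1$ as $T\to\infty$''. The letters $c,C$ denote positive constants that may change from line to line.

\section{Main Results}\label{sec:main}

\begin{theorem}\label{thm:infinite}
Suppose that $\delta_t\le0$ for all $t$ and that $m_t\to\infty$.
\begin{itemize}
\item[(a)] If $k^*=\infty$, then $X(\infty)$ is almost surely contractible.
\item[(b)] If $k^*<\infty$, then almost surely $\beta_j(X(\infty))=\infty$ for some $1\le j\le k^*-1$.
\end{itemize}
The assumption $m_t\to\infty$ may be replaced by the weaker assumption
\begin{equation}\label{eq:A}
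\sum_{t:\,m_t\ge k}\lambda_t^k=\infty\qquad\text{for every }1\le k<k^*.
\end{equation}
\end{theorem}

\begin{corollary}[Weinberger's Conjecture]\label{cor:W}
Suppose that $\delta_t\le0$, $m_t\to\infty$, $m_t=t^{\alpha+o(1)}$ and $x(\delta_t,m_t)\to x\in[0,1/2]$. Then $X(\infty)$ is almost surely contractible if $\alpha\ge x/(1-x)$, and almost surely not contractible otherwise.
\end{corollary}

Slow growth is the case $\alpha=0$. Price's rule has $x=0$, and constant $\delta$ has $x=1/2$.

\begin{corollary}\label{cor:iid}
Let $\delta_t=0$, and let the $m_t$ be independent copies of a positive integer variable $M$ with $EM<\infty$ and $P(M\ge2)>0$. Then $X(\infty)$ is almost surely contractible if $EM^2=\infty$, and almost surely not contractible otherwise.
\end{corollary}

We turn to finite complexes. Fix $x\in(0,1)$. Let all nodes have the same parameters $m=m(T)\ge2$ and $\delta$, related by \eqref{eq:x}. For integers $k>1/(1-x)$, and for $q\le\infty$ with $(q+1)(1-x)>1$, put
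\[
\kappa_k=\int_0^\infty-\log\Big(1-\big(1-e^{-s^{x-1}}\big)^k\Big)\,ds,\qquad
\gamma_q=\max_{\frac1{1-x}<k\le q+1}\frac{k-(1-x)\binom k2}{\kappa_k}.
\]
The integral converges. The numerator is positive for the smallest admissible $k$, and it is positive for only finitely many $k$. Hence $0<\gamma_q<\infty$. Define
\[
\mu_q=\frac1x\times\begin{cases}
\Big(\dfrac{q+2}{2}\big(1-(q+1)(1-x)\big)\,T^q\log T\Big)^{1/(q+1)}&\text{if }(q+1)(1-x)<1,\\[8pt]
\Big(\dfrac{q+2}{2}\Big)^{1-x}\,T^x&\text{if }(q+1)(1-x)=1,\\[8pt]
(\gamma_q\log T)^{1-x}\,T^x&\text{if }(q+1)(1-x)>1.
\end{cases}
\]

\begin{theorem}\label{thm:finite}
Fix $x\in(0,1)$, $q\in\{1,2,\dots,\infty\}$ and $\eps\in(0,1)$.
\begin{itemize}
\item[(a)] If $m\ge(1+\eps)\mu_q$, then $X(T)$ is a.a.s.\ $q$-homotopy-connected.
\item[(b)] If $2\le m\le(1-\eps)\mu_q$, then a.a.s.\ $H_j(X(T))\ne0$ for some $1\le j\le q$.
\end{itemize}
\end{theorem}

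By Hurewicz's theorem, $\mu_q$ is therefore the sharp threshold both for $q$-homotopy-connectedness and for the vanishing of $H_1,\dots,H_q$. For $q\ge2/(1-x)$ it equals the contractibility threshold $\mu_\infty$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The P\'olya Urn Representation}

Let $\psi_1=1$, and let $\psi_t\sim\mathrm{Beta}(a_t,W_t-a_t)$, $t\ge2$, be independent. Put
\[
Q_t=\prod_{s=2}^t(1-\psi_s),\qquad \xi_v=\psi_v/Q_v,\qquad\text{so that}\quad EQ_t=\Pi_t.
\]

\begin{proposition}\label{prop:polya}
The graph can be constructed so that, given $\psi=(\psi_t)$, all edges choose their targets independently, and each edge of node $t$ chooses $v<t$ with probability $\xi_vQ_{t-1}$. Moreover, $Q_t/\Pi_t$ converges almost surely to a positive finite limit, and
\[
E\sup_t\,(Q_t/\Pi_t-1)^2\le4(e^{1/a_2}-1).
\]
\end{proposition}

\subsection{Comparison with Independent Edges}

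Here we are in the setting of Theorem \ref{thm:finite}. Then $E\psi_v=x/(v-2+2x)$ for $v\ge2$. So $\Pi_t$ depends only on $x$ and $t$, and it is asymptotic to a constant multiple of $t^{-x}$. For $v<t$ let
\[
r_{vt}=m\,E[\psi_v]\,\Pi_{t-1}/\Pi_v .
\]
This decreases in $t$, and uniformly in $t>v$,
\begin{equation}\label{eq:r}
r_{vt}\asymp m\,v^{x-1}t^{-x},\qquad r_{vt}\sim xm\,v^{x-1}t^{-x}\quad\text{as }v\to\infty.
\end{equation}

\begin{proposition}\label{prop:sandwich}
Let $m\ge\log^2T$. There are $\eps_T\to0$ and a coupling with independent standard exponential variables $\mathcal E_{vt}$ such that a.a.s.\ $G_-\subseteq G(T)\subseteq G_+$ as simple graphs. Here $vt$ is an edge of $G_\pm$ if and only if $\mathcal E_{vt}\le(1\pm\eps_T)r_{vt}$.
\end{proposition}

Put $h=(xmT^{-x})^{1/(1-x)}$, so that $r_{iT}\sim(h/i)^{1-x}$ as $i\to\infty$. Given rates $r_i$ with $r_i\sim r_{iT}$ uniformly in $i$ as $T\to\infty$, define
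\[
\Lambda_k(I)=\sum_{i\le I}-\log\big(1-(1-e^{-r_i})^k\big).
\]
If each of $k$ nodes links to each $i$ independently with probability $1-e^{-r_i}$, then $e^{-\Lambda_k(I)}$ is the probability that they have no common neighbor $i\le I$. Note that $\Lambda_k(I)$ increases with the rates.

\begin{lemma}\label{lem:Lambda}
Suppose $h=O(\log T)$ and $T^c\le I<T$. For any such choice of rates,
\[
\Lambda_k(I)=\begin{cases}
(1+o(1))\,\dfrac{h^{k(1-x)}I^{1-k(1-x)}}{1-k(1-x)}&\text{if }k(1-x)<1,\\[8pt]
(1+o(1))\,h\log I&\text{if }k(1-x)=1,\\[2pt]
(\kappa_k+o(1))\,h+O(1)&\text{if }k(1-x)>1.
\end{cases}
\]
\end{lemma}

\section{Proof Synopsis and Intermediate Results}\label{sec:inter}

Theorem \ref{thm:infinite} rests on Lemma \ref{lem:toggle} and Proposition \ref{prop:links}. The lemma passes finiteness of Betti numbers from a family of rerouted complexes to a link, and the proposition shows that this link has infinitely many components. For Theorem \ref{thm:finite}, Lemma \ref{lem:core} gives part (a). Propositions \ref{prop:count} and \ref{prop:oct} produce the homology in part (b).

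\subsection{Two Topological Lemmas}

\begin{lemma}\label{lem:toggle}
Let $\rho$ be a nonempty finite clique of a countable graph, and let $t\notin\rho$ be a node. For $J\subseteq\rho$, change the edges between $t$ and $\rho$ so that the neighbors of $t$ in $\rho$ are exactly $J$. Let $X_J$ be the resulting clique complex. If $\beta_j(X_J)<\infty$ for all $J$ and all $j\le|\rho|+1$, then the link of $\rho\cup\{t\}$ in $X_\rho$ has finitely many components.
\end{lemma}

\begin{proof}
For $\emptyset\ne I\subseteq J$, let $L(I,J)$ be the link of $I\cup\{t\}$ in $X_J$. We show by induction on $|I|$ that $\beta_j(L(I,J))<\infty$ for $j\le|\rho|-|I|$. The case $I=J=\rho$ is the lemma.

For $v\in J$, the simplices of $X_J$ outside $X_{J-v}$ are those that contain the edge $tv$. Hence
\[
H_j(X_J,X_{J-v})\cong\tilde H_{j-2}(L(\{v\},J)),
\]
and the exact sequence of the pair gives the claim for $|I|=1$. For $v\in J\setminus I$, the complex $L(I,J-v)$ is obtained from $L(I,J)$ by deleting the vertex $v$, whose link there is $L(I+v,J)$. Hence
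\[
H_j(L(I,J),L(I,J-v))\cong\tilde H_{j-1}(L(I+v,J)),
\]
and the exact sequence gives the inductive step.
\end{proof}

\begin{lemma}\label{lem:core}
Let $G$ be a graph on $\{1,\dots,T\}$, and let $K$ be a nonempty initial segment that is a clique. Suppose that every nonempty clique $\sigma$ disjoint from $K$ with $|\sigma|\le q+1$ has a common neighbor smaller than $\min\sigma$. Then the clique complex of $G$ is $q$-homotopy-connected.
\end{lemma}

\begin{proof}
We may take $q$ finite. For a clique $\sigma$ disjoint from $K$, let $D(\sigma)$ be the clique complex on its common neighbors smaller than $\min\sigma$, and let $D(\emptyset)$ be the whole complex. We show by downward induction that $D(\sigma)$ is $(q-|\sigma|)$-homotopy-connected. For $|\sigma|=q+1$ this means nonempty, which is the hypothesis.

Let $|\sigma|\le q$. The smallest vertex $v$ of $D(\sigma)$ lies in $K$, since otherwise $D(\sigma+v)$ would contain a smaller one. So the vertices of $D(\sigma)$ in $K$ span a nonempty simplex. Add the other vertices $v$ in increasing order. Each step glues a cone along $D(\sigma+v)$, which is $(q-|\sigma|-1)$-homotopy-connected. The union of two $j$-homotopy-connected complexes along a $(j-1)$-homotopy-connected intersection is $j$-homotopy-connected \cite[Lemma 10.3]{Bj}. This completes the induction.
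\end{proof}

\subsection{Links in the Infinite Complex}

\begin{proposition}\label{prop:links}
Suppose $\delta_t\le0$ for all $t$ and \eqref{eq:A} holds. Then $k^*\ge3$, and almost surely the following hold.
\begin{itemize}
\item[(i)] Every finite set of fewer than $k^*$ nodes has infinitely many common neighbors.
\item[(ii)] If $k^*<\infty$, only finitely many nodes send $k^*$ or more edges into any given finite set.
\item[(iii)] If $k^*<\infty$, the link of every clique of $k^*-1$ nodes has infinitely many components.
\end{itemize}
\end{proposition}

\begin{proof}
Since $a_s\le m_s$, for $s\ge3$ we have
\begin{equation}\label{eq:mono}
\frac{\Pi_s^2W_s}{\Pi_{s-1}^2W_{s-1}}=\frac{(W_{s-1}+m_s)^2}{W_{s-1}(W_{s-1}+m_s+a_s)}\ge1.
\end{equation}
Thus $\Pi_s^2W_s\ge c$. It follows that $\lambda_t^2\ge c\,(W_t-W_{t-1})/W_{t-1}$. These terms are not summable because $W_t\to\infty$, so $k^*\ge3$. It also follows that
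\[
E\psi_s/\Pi_s=\frac{a_s}{W_s\Pi_s}\le Cm_s\Pi_s\le C\lambda_s.
\]
Since $Q_s\asymp\Pi_s$ almost surely, we conclude that if $k^*<\infty$ then
\begin{equation}\label{eq:xisum}
\sum_s\xi_s\lambda_s^{k^*-1}<\infty\quad\text{almost surely.}
\end{equation}

Now condition on $\psi$, and let constants depend on $\psi$ and on a fixed finite set $\rho$. Different nodes choose their targets independently, and $m_tQ_{t-1}\asymp\lambda_t$.

Let $|\rho|=j<k^*$, $t>\max\rho$ and $m_t\ge j$. Split the edges of $t$ into $j$ blocks of size at least $m_t/(2j)$, one for each node of $\rho$. The probability that every block hits its node is at least $c\min(1,\lambda_t)^j$. By \eqref{eq:A} and the Borel--Cantelli lemma, (i) holds.

Let $k=k^*<\infty$. Node $t$ sends at least $k$ edges into $\rho$ with probability at most $C\lambda_t^k$, which gives (ii).

Finally let $|\rho|=k-1$ and $\max\rho<s<t$. The probability that $s$ and $t$ are adjacent common neighbors of $\rho$ is at most $C\lambda_s^{k-1}\cdot\xi_s\lambda_t^k$. By \eqref{eq:xisum} this is summable over $s$ and $t$. By (ii), each common neighbor $s<\max\rho$ is adjacent to only finitely many others. So the link has finitely many edges. By (i) it has infinitely many vertices, which proves (iii).
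\end{proof}

\subsection{Two Sources of Homology in the Finite Complex}

To prove an a.a.s.\ statement we may pass to subsequences. So in the setting of Theorem \ref{thm:finite} we assume that $\log m/\log T\to\alpha\in[0,\infty]$. For $0<\alpha<1$ put
\[
\theta_j=j-(1-\alpha)\binom j2,\qquad K=\{1,\dots,\lfloor m/\log^2T\rfloor\}.
\]
By \eqref{eq:r}, $r_{vt}\ge c\log^2T$ for $v<t$ in $K$. So $K$ is a.a.s.\ a clique of $G_-$.

Both propositions below use the following fact: a cycle with a nonzero coefficient on a maximal simplex is not a boundary.

\begin{proposition}\label{prop:count}
Let $k\ge2$ and $m\ge\log^2T$. Suppose that $m^{k-1}T^{2-k}\to\infty$, $m^kT^{1-k}\log T\to0$ and $mT^{-x}\to0$. Then a.a.s.\ $H_{k-1}(X(T))\ne0$.
\end{proposition}

\begin{proof}
Let $V$ be the set of nodes larger than $T/2$, let $p=m/T$, and let $N=T^kp^{\binom k2}$. Edge probabilities of $G_\pm$ inside $V$ have order $p$, and $Tp^{k-1}\to\infty$. By Chebyshev's inequality, $V$ a.a.s.\ contains at least $cN$ cliques of $G_-$ of size $k$. The expected number of cliques of $G_+$ of size $k-1$ in $V$ is $O(N/(Tp^{k-1}))=o(N)$.

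A given $k$-subset of $V$ has a common neighbor in $G_+$ with probability at most
\[
C\sum_{i\le T}(m\,i^{x-1}T^{-x})^k\le C\big((mT^{-x})^k+m^kT^{1-k}\log T\big)\to0,
\]
independently of its own edges. So a.a.s.\ $V$ contains more $k$-cliques that are maximal in $G(T)$ than it contains $(k-1)$-cliques. The boundaries of these maximal simplices are then linearly dependent, which gives a nonzero homology class.
\end{proof}

Near a threshold there are too few maximal cliques for this count. Their expected number also does not settle their existence, because it could be dominated by rare nodes that miss many hubs. An entropy inequality rules this out.

\begin{proposition}\label{prop:oct}
Let $k\ge2$. Suppose that either
\begin{itemize}
\item[(i)] $\alpha=x$, $k(1-x)\ge1$ and $h=O(\log T)$, or
\item[(ii)] $\alpha=(k-1)/k<x$.
\end{itemize}
If $\limsup\Lambda_k(T-1)/\log T<\theta_k$, then a.a.s.\ $H_{k-1}(X(T))\ne0$.
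\end{proposition}

\begin{proof}
It suffices to find a maximal clique $\sigma=\{t_1,\dots,t_k\}$ and nodes $u_1,\dots,u_k\in K$ such that $u_l$ is adjacent to all of $\sigma-t_l$. By maximality the $u_l$ are distinct, and they are pairwise adjacent because $K$ is a clique. So the join of the pairs $\{t_l,u_l\}$ is a $(k-1)$-sphere in $X(T)$ that contains the maximal simplex $\sigma$.

\emph{Step 1: the events.} Fix a small $\eta>0$ and let $n=\lfloor T^{1-\eta}\rfloor$. Let $V$ consist of the last $kn$ nodes, split into classes $V_1,\dots,V_k$ of size $n$. For $t\in V$ and $i\notin V$ we have $r_{it}\sim r_{iT}$ uniformly. Choose $r_i^\pm\sim r_{iT}$ with
\[
r_i^-\le(1-\eps_T)r_{it}\le(1+\eps_T)r_{it}\le r_i^+\qquad(t\in V),
\]
and put $p_i^\pm=1-e^{-r_i^\pm}$. In both cases $\max_ir_i^+=o(\log T)$. Call $i$ a \emph{sure} neighbor of $t$ if $\mathcal E_{it}\le r_i^-$, and a \emph{possible} neighbor if $\mathcal E_{it}\le r_i^+$. The vectors $\omega_t=(\mathcal E_{it})_{i\notin V}$, $t\in V$, are independent and identically distributed.

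Let $U=\{1,\dots,k\}$ in case (i) and $U=K$ in case (ii). For $\sigma=(t_1,\dots,t_k)\in V_1\times\dots\times V_k$, consider two independent events.
\begin{itemize}
\item[$A$:] No node of $U$ is a possible neighbor of all of $\sigma$, and for each $l$ some node of $U$ is a sure neighbor of all of $\sigma-t_l$.
\item[$B$:] No node outside $U\cup V$ is a possible neighbor of all of $\sigma$.
\end{itemize}
We claim that $P(A)\ge T^{-o(1)}$. In case (i), the rates $r_i^\pm$ for $i\le k$ lie between $T^{-o(1)}$ and $o(\log T)$. So with probability $T^{-o(1)}$, each $l\le k$ is a sure neighbor of all of $\sigma-t_l$ and not a possible neighbor of $t_l$. In case (ii), \eqref{eq:r} gives
\[
\sum_{i\in K}(p_i^+)^k\le T^{o(1)}(|K|/T)^{1-k(1-x)}\to0,\qquad
\sum_{i\in K}(p_i^-)^{k-1}\ge T^{(1-x)(k-1)/k-o(1)}\to\infty,
\]
so $P(A)\to1$. This proves the claim.

Write $P(B)=e^{-\Lambda}$. By the hypothesis and Lemma \ref{lem:Lambda}, $\Lambda\le(\theta_k-\eps')\log T$ for large $T$, where $\eps'>0$ does not depend on $\eta$.

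\emph{Step 2: the marginals given $B$.} For nonempty $J\subseteq\{1,\dots,k\}$ with $|J|=j$, let $\omega_J=(\omega_{t_l})_{l\in J}$ and
\[
\ell_J=P(B\mid\omega_J)/P(B).
\]
Then $D_j=E[\log\ell_J\mid B]$ is the relative entropy of the law of $\omega_J$ given $B$ with respect to its unconditional law. In particular $D_j\ge0$ and $D_k=\Lambda$; put $D_0=0$. The unconditional law is a product, and the conditional law is symmetric. By the chain rule and the convexity of relative entropy, $D_{j+1}-D_j$ is therefore nondecreasing in $j$. (This is a form of Han's inequality \cite{Han}.) Hence
\[
D_j\le j\Lambda/k.
\]

For $j<k$ we have $\log\ell_J=\Lambda-\sum_{i\notin U\cup V}Y_i$. Here $Y_i=-\log(1-(p_i^+)^{k-j})$ if $i$ is a possible neighbor of every $t_l$ with $l\in J$, and $Y_i=0$ otherwise. Given $B$, the $Y_i$ are independent. They satisfy $0\le Y_i\le r_i^+=o(\log T)$ and $\sum_iE[Y_i\mid B]=\Lambda-D_j=O(\log T)$. So the conditional variance of $\log\ell_J$ is $o(\log^2T)$. For $j=k$, $\ell_J=e^\Lambda$ on $B$. By Chebyshev's inequality, the event
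\[
F=\big\{\ell_J\le e^{|J|\Lambda/k}\,T^\eta\text{ for all nonempty }J\big\}
\]
satisfies $P(F\mid B)\to1$.

\emph{Step 3: the second moment.} Put $w(\sigma)=\mathbf 1_{A\cap B\cap F}/(P(A)P(B))$. Since $A$ is independent of $B\cap F$, we have $Ew\to1$. Also $E[w\mid\omega_J]\le e^{j\Lambda/k}T^\eta/P(A)$. Suppose $\sigma$ and $\sigma'$ agree exactly in the coordinates $J$. Then
\[
E[w(\sigma)w(\sigma')]=E\big[E[w\mid\omega_J]^2\big]\le e^{j\Lambda/k}\,T^{\eta+o(1)}.
\]

On $V$, the graph $G_-$ contains the graph $G_0$ with edges $\{st:\mathcal E_{st}\le cm/T\}$. This graph is independent of the $\omega_t$ and has edge probability $p=T^{\alpha-1+o(1)}$. Let $Z$ be the sum of $w(\sigma)$ over those $\sigma$ that are cliques of $G_0$. Since $\theta_j\ge j\theta_k/k$,
\[
\frac{\operatorname{Var}Z}{(EZ)^2}\le\sum_{J\neq\emptyset}n^{-j}p^{-\binom j2}e^{j\Lambda/k}\,T^{\eta+o(1)}\le T^{-\eps'/k+(k+1)\eta+o(1)}.
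\]
This tends to $0$ for small $\eta$, so $Z/EZ\to1$ in probability.

It remains to exclude common neighbors in $V$. A given $\sigma$ has one in $G_+$ with probability at most $kn(Cm/T)^k$. This tends to $0$ because $k(1-\alpha)\ge1$, and the event is independent of the term of $\sigma$ in $Z$. So such $\sigma$ contribute $o(EZ)$ to $Z$ in expectation. Hence a.a.s.\ some clique $\sigma$ of $G_0$ satisfies $A$ and $B$ and has no common neighbor in $V$. It is maximal in $G(T)$, and $A$ provides the nodes $u_l$.
\end{proof}

\section{Proofs of Main Results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
If $k^*=\infty$, then by Proposition \ref{prop:links}(i) every finite subcomplex lies in a cone. So all homotopy groups vanish, and Whitehead's theorem gives (a).

Let $k=k^*<\infty$. Let $\mathcal A$ be the Borel set of graphs whose clique complexes satisfy the conclusion of Proposition \ref{prop:links}(iii) and have $\beta_j<\infty$ for all $j\le k-1$. Since $X(\infty)$ is connected, it suffices to show that $P(G(\infty)\in\mathcal A)=0$. Suppose not. By Proposition \ref{prop:links}(i), cliques of size $k-1$ exist almost surely. So there is a deterministic set $S$ of $k-1$ nodes such that, with positive probability, $S$ is a clique and $G(\infty)\in\mathcal A$.

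Reveal $\psi$ and the edges sent by the nodes up to $\max S$. For every later edge, reveal whether it lands in $S$, and reveal its target if it does not. By Proposition \ref{prop:polya}, the hidden targets are conditionally independent. Each equals $v\in S$ with probability proportional to $\xi_v>0$, a law that does not depend on the sender. By Proposition \ref{prop:links}(i) and (ii), there are infinitely many nodes $t_1<t_2<\cdots$ after $\max S$ that send exactly $k-1$ edges into $S$. These nodes are determined by the revealed data.

Fix revealed data for which $S$ is a clique, the sequence $(t_n)$ is infinite, and the conditional law $P'$ satisfies $P'(\mathcal A)>0$. For $z\in S^{k-1}$, let $R_{n,z}$ be the operation that resets the $k-1$ hidden targets of $t_n$ to $z$ and changes nothing else. Each $z$ has positive probability, the same for every $n$. Hence there is a constant $C$ such that
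\[
P'(R_{n,z}^{-1}\mathcal B)\le C\,P'(\mathcal B)\qquad\text{for all }n,z\text{ and all events }\mathcal B.
\]
Given $\eta>0$, choose an event $\mathcal A'$ that depends on finitely many hidden targets and has $P'(\mathcal A\triangle\mathcal A')<\eta$. For large $n$, the event $\mathcal A'$ is invariant under every $R_{n,z}$. Therefore
\[
P'\big(R_{n,z}G(\infty)\in\mathcal A\text{ for all }z\big)\ge P'(\mathcal A)-\eta-C(k-1)^{k-1}\eta,
\]
which is positive for small $\eta$. So there are a graph $G$ and a node $t=t_n$ such that all the graphs $R_{n,z}G$ lie in $\mathcal A$.

Pick $u\in S$ and let $\rho=S-u$, which is nonempty because $k\ge3$. For each $J\subseteq\rho$, some $z\in S^{k-1}$ has set of values $J\cup\{u\}$. The corresponding clique complexes are the complexes $X_J$ of Lemma \ref{lem:toggle}. Their Betti numbers are finite in dimensions up to $k-1=|\rho|+1$. So the link of $\rho\cup\{t\}$ in $X_\rho$ has finitely many components. But $\rho\cup\{t\}$ is a clique of $k-1$ nodes in a graph belonging to $\mathcal A$. This contradiction proves (b).
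\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:W}]
We have $W_t=t^{1+\alpha+o(1)}$ and $(W_t-W_{t-1})/W_t\to0$. Also $a_t=x(\delta_t,m_t)(W_t-W_{t-1})$. Hence $\log\Pi_t=-(x+o(1))\log W_t$, and
\[
\lambda_t=t^{\alpha-x(1+\alpha)+o(1)}.
\]
So $k^*=\infty$ if and only if $\alpha\ge x(1+\alpha)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iid}]
Condition on the sequence $(m_t)$. Almost surely $W_t\sim2tEM$. Also $\sum m_t^2/t^2<\infty$ almost surely, because $\sum_tE\min(1,M^2/t^2)\le C\,EM$. The ratio in \eqref{eq:mono} equals $1+m_s^2/(W_{s-1}W_s)$, so $\lambda_t\asymp m_t/\sqrt t$.

If $EM^2=\infty$, then $m_t\ge\sqrt t$ infinitely often. So $k^*=\infty$ and \eqref{eq:A} holds. If $EM^2<\infty$, then $\sum_tE\min(1,M^3t^{-3/2})\le C\,EM^2$, so $k^*=3$. In this case \eqref{eq:A} holds because a positive fraction of the $m_t$ are at least $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}(a)]
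If $\alpha>x$, then a.a.s.\ node $1$ is adjacent to all other nodes in $G_-$, and $X(T)$ is a cone. So let $\alpha\le x$. We verify the hypothesis of Lemma \ref{lem:core}, taking cliques in $G_+$ and common neighbors in $G_-$.

Fix a small $\eta>0$ and call a node \emph{late} if it exceeds $T^{1-\eta}$. By \eqref{eq:r}, the expected number of $j$-cliques of $G_+$ on late nodes is at most
\begin{equation}\label{eq:late}
T^{\theta_j+\eta j^2+o(1)}.
\end{equation}
Fix $j_0$ with $\theta_{j_0}<0$. For small $\eta$ there are a.a.s.\ no late $j_0$-cliques, so only finitely many sizes matter even if $q=\infty$. The edges inside a set are independent of the edges leaving it. So by \eqref{eq:late}, all late $j$-cliques a.a.s.\ have a suitable common neighbor provided that
\begin{equation}\label{eq:enough}
\text{each late $j$-set lacks one with probability at most }T^{-\theta_j-\eps'},
\end{equation}
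where $\eps'>0$ does not depend on $\eta$, and $\eta$ is small enough.

\emph{Case $\alpha=x$.} Let $I=T^{\eta x}$. The nodes $i\le I$ lie in $K$. If $i\le I$ and $v\notin K$ is not late, then $r_{iv}\ge T^{\eta x^2-o(1)}$. So a.a.s.\ all such pairs are edges of $G_-$. It therefore suffices to find a common neighbor $i\le I$ for the late part of a clique.

Since $r_{it}\ge r_{iT}$, a late $j$-set lacks such a neighbor with probability at most $e^{-\Lambda_j(I)}$. We bound $\Lambda_j(I)$ from below by Lemma \ref{lem:Lambda}, first decreasing $m$ if $h$ is not $O(\log T)$. Let $j\le q+1$.
\begin{itemize}
\item If $j(1-x)<1$, then $\Lambda_j(I)$ is at least a positive power of $T$, because $h\ge T^{-o(1)}$.
\item If $j(1-x)\ge1$ and $(q+1)(1-x)>1$, then $h\ge(1+\eps)\gamma_q\log T$. For $j(1-x)=1$ this gives $\Lambda_j(I)\ge c\log^2T$. For $j(1-x)>1$ it gives $\Lambda_j(I)\ge(1+\eps-o(1))\kappa_j\gamma_q\log T$, and $\kappa_j\gamma_q$ is positive and at least $\theta_j$.
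\item Otherwise $j=q+1=1/(1-x)$. Then all nodes of the clique are late, so any node that is not late may serve as the common neighbor. Here $\theta_j=(q+2)/2$ and $h\ge(1+\eps)\theta_j$. Hence $\Lambda_j(T^{1-\eta})\ge(1+\eps)(1-\eta-o(1))\theta_j\log T$.
\end{itemize}
In each case \eqref{eq:enough} holds.

\emph{Case $\alpha<x$.} Then $k=q+1$ is finite, $k(1-x)<1$ and $\alpha\ge(k-1)/k$. Let $\sigma$ be a set of $j\le k$ nodes with minimum $v\notin K$. Its number of common neighbors below $v$ is a sum of independent indicators. If the mean of this number is $\nu$, then it vanishes with probability at most $e^{-\nu}$.

Consider the nodes $i\in[v/2,v)$. Each is adjacent to $v$ with probability at least $c\min(1,m/v)\ge cm/(v\log^2T)$. It is adjacent to each other node of $\sigma$ with probability at least $cm\,v^{x-1}T^{-x}$. Thus
\[
\nu\ge\frac{c}{\log^2T}\;m^jT^{1-j}\,(T/v)^{(j-1)(1-x)}.
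\]
This is at least a positive power of $T$, unless $j=k$, $\alpha=(k-1)/k$ and $v$ is late. A union bound handles all sets outside this exceptional case.

In the exceptional case, $r_{iv}\le Cmv^{-x}\to0$ for small $\eta$. Summing \eqref{eq:r} over $i<v$ gives
\[
\nu\ge(1-o(1))\frac{(xm)^kT^{1-k}}{1-k(1-x)}\,(T/v)^{(k-1)(1-x)}\ge(1+\eps-o(1))\frac{q+2}{2}\log T.
\]
Since $\theta_k=(q+2)/2$, \eqref{eq:enough} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}(b)]
\emph{Case $m<\log^2T$.} Along a subsequence, $m$ is constant or tends to infinity. Either way, Proposition \ref{prop:polya} shows that $Q_t\asymp t^{-x}$ for all $t$, outside an event of arbitrarily small probability. Given such a $\psi$, the nodes $u<v<t$ form a triangle with probability at most $Cm^3\psi_u^2\psi_vu^{2x}t^{-2x}$. The first two edges of $t$ both go to $u$ with probability at most $C\psi_u^2u^{2x}t^{-2x}$.

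We have $E\psi_v\le C/v$ and $E\psi_v^2\le C/v^2$. So both kinds of events have expected count at most
\[
Cm^3\,T^{\max(1-2x,\,0)}\log^3T=o(T).
\]
Hence a.a.s.\ $X(T)$ has at least $(2-o(1))T$ edges and $o(T)$ triangles, and $\beta_1\ge(1-o(1))T$.

From now on $m\ge\log^2T$. Note that $\alpha\le\min(x,q/(q+1))$, where $q/(q+1)=1$ if $q=\infty$.

\emph{Case $\alpha=x$.} Then $(q+1)(1-x)\ge1$. If equality holds, let $k=q+1$. Otherwise let $k$ attain the maximum that defines $\gamma_q$. In both cases $h=O(\log T)$ and $\theta_k>0$, and Lemma \ref{lem:Lambda} gives
\[
\Lambda_k(T-1)\le(1-\eps+o(1))\,\theta_k\log T.
\]
Proposition \ref{prop:oct}(i) gives $H_{k-1}\ne0$.

\emph{Case $\alpha<x$.} Let $k\ge2$ be the least integer with $\alpha\le(k-1)/k$. Then $k\le q+1$. If $\alpha<(k-1)/k$, then Proposition \ref{prop:count} gives $H_{k-1}\ne0$.

Suppose $\alpha=(k-1)/k$, so that $k(1-x)<1$. Along a subsequence, one of the following holds.
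\begin{itemize}
\item $m\le(1-\eps)\mu_{k-1}$. Then $\Lambda_k(T-1)\le(1-\eps+o(1))\theta_k\log T$ by Lemma \ref{lem:Lambda}. Proposition \ref{prop:oct}(ii) gives $H_{k-1}\ne0$.
\item $m>(1-\eps)\mu_{k-1}$. Then $q\ne k-1$, so $k\le q$. Also $m^kT^{1-k}\ge c\log T$. Proposition \ref{prop:count}, with $k+1$ in place of $k$, gives $H_k\ne0$.\qedhere
\end{itemize}
\end{proof}

\section{Proofs of Preliminary Facts}\label{sec:prelimproofs}

\begin{proof}[Proof of Proposition \ref{prop:polya}]
Let an edge of $t$ find its target by examining $v=t-1,t-2,\dots,1$ in turn. It stops at $v$ with probability equal to the weight of $v$ divided by the total weight of $1,\dots,v$. In $G(v)$, the weights of $v$ and of $\{1,\dots,v-1\}$ are $a_v$ and $W_v-a_v$. Afterwards they change only when an edge examines $v$, and the side that receives the edge gains $1$. So the decisions at $v$ are the draws of a P\'olya urn, and different urns may be run independently. By de Finetti's theorem, the draws at $v$ are independent Bernoulli$(\psi_v)$ variables given $\psi_v$. The edge therefore stops at $v$ with conditional probability $\psi_v\prod_{v<s<t}(1-\psi_s)=\xi_vQ_{t-1}$.

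Write $Q_t/\Pi_t=\prod_{s=2}^tY_s$, where the $Y_s=(1-\psi_s)/E(1-\psi_s)$ are independent and positive with mean $1$. With $b_s=W_s-a_s$,
\[
\operatorname{Var}Y_s=\frac{a_s}{b_s(W_s+1)}\le\frac1{b_s}-\frac1{W_s}\le\frac1{b_s}-\frac1{b_{s+1}}.
\]
The variances thus sum to at most $1/b_2=1/a_2$. So $\sum(Y_s-1)$ and $\sum(Y_s-1)^2$ converge almost surely, and the product converges to a positive limit. The last claim is Doob's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sandwich}]
Given $\psi$, let node $t$ draw independent targets at the times of a rate-one Poisson process, and keep the first $m$. Let $\tau_t$ be the time of the $m$-th draw. Let $\mathcal E_{vt}$ be $\xi_vQ_{t-1}$ times the first time at which $t$ draws $v$. By Poisson thinning, the $\mathcal E_{vt}$ are independent standard exponentials. The edge $vt$ is present if and only if
\[
\mathcal E_{vt}\le\tau_t\,\psi_v\,Q_{t-1}/Q_v.
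\]
Each $\tau_t$ is a gamma variable, and each $\psi_v$ with $v\ge2$ is a ratio of gamma variables. All the shapes are at least $c\log^2T$. By Chernoff's bound, a.a.s.\ $\tau_t\sim m$ and $\psi_v\sim E\psi_v$ uniformly in $t,v\le T$. Since $a_2\to\infty$, Proposition \ref{prop:polya} gives $Q_t\sim\Pi_t$ uniformly, a.a.s. So the right side is a.a.s.\ $(1+o(1))r_{vt}$, uniformly.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Lambda}]
The function $g(r)=-\log(1-(1-e^{-r})^k)$ satisfies $g(r)\le C\min(r,r^k)$, and $g(r)\sim r^k$ as $r\to0$. For $i>(1+h)\log\log T$, the $i$-th term of $\Lambda_k(I)$ is uniformly asymptotic to $(h/i)^{k(1-x)}$. When $k(1-x)\le1$, these terms give the stated expressions, and the bound on $g$ shows that the earlier terms are negligible.

Now let $k(1-x)>1$. If $h$ is bounded, then so is the sum. If $h\to\infty$, then $\Lambda_k(I)/h$ is a Riemann sum for $\int_0^\infty g(s^{x-1})\,ds=\kappa_k$. Its terms are dominated by the integrable function $C\min(s^{x-1},s^{-k(1-x)})$, so it converges to $\kappa_k$.
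\end{proof}

\section{Future Directions}\label{sec:future}

First, Theorem \ref{thm:infinite}(b) does not identify the dimension of the first nonzero homology group. By Proposition \ref{prop:links}(i) and Barmak's criterion \cite{Farber}, this dimension lies between $\lfloor(k^*-1)/2\rfloor$ and $k^*-1$. For constant and sufficiently large $m$, the lower end is attained \cite{Siu}. For polynomially growing $m_t$, fillings that use several new nodes at once may raise it.

Second, our proof of Theorem \ref{thm:infinite}(b) needs $\delta_t\le0$. When $\delta_t>0$ and $m_t$ grows quickly, young nodes can attract more edges than old ones, and we do not know whether a zero-one law holds.

Third, it would be interesting to find the growth rates of all Betti numbers for $m=T^\alpha$, which should interpolate between those of \cite{SSYH} and the thresholds found here. The homotopy type inside the critical windows of Theorem \ref{thm:finite} is also unknown.

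\begin{thebibliography}{99}\small
\bibitem{Babson} E. Babson. Fundamental groups of random clique complexes. arXiv:1207.5028.
\bibitem{BHK} E. Babson, C. Hoffman and M. Kahle. The fundamental group of random 2-complexes. \emph{J. Amer. Math. Soc.} 24 (2011), 1--28.
\bibitem{BA} A.-L. Barab\'asi and R. Albert. Emergence of scaling in random networks. \emph{Science} 286 (1999), 509--512.
\bibitem{BBCS} N. Berger, C. Borgs, J. Chayes and A. Saberi. Asymptotic behavior and distributional limits of preferential attachment graphs. \emph{Ann. Probab.} 42 (2014), 1--40.
\bibitem{Bj} A. Bj\"orner. Topological methods. In \emph{Handbook of Combinatorics}, Elsevier, 1995.
\bibitem{CPSTZ} A. Cohen Antonir, Y. Peled, A. Shapira, M. Tyomkyn and M. Zhukovskii. When does a tree activate the random graph? arXiv:2507.05697.
\bibitem{CFH} A. Costa, M. Farber and D. Horak. Fundamental groups of clique complexes of random graphs. \emph{Trans. London Math. Soc.} 2 (2015).
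\bibitem{DEHH} M. Deijfen, H. van den Esker, R. van der Hofstad and G. Hooghiemstra. A preferential attachment model with random initial degrees. \emph{Ark. Mat.} 47 (2009).
\bibitem{Elwes} R. Elwes. A linear preferential attachment process approaching the Rado graph. \emph{Proc. Edinb. Math. Soc.} 63 (2020).
\bibitem{Farber} M. Farber. Large simplicial complexes: universality, randomness, and ampleness. With an appendix by J. Barmak. \emph{J. Appl. Comput. Topol.} (2023).
\bibitem{GS} A. Garavaglia and C. Stegehuis. Subgraphs in preferential attachment models. \emph{Adv. Appl. Probab.} 51 (2019).
\bibitem{Han} T. S. Han. Nonnegative entropy measures of multivariate symmetric correlations. \emph{Inform. and Control} 36 (1978).
\bibitem{HJ} C. Hirsch and P. Juh\'asz. On the topology of higher-order age-dependent random connection models. Preprint, 2023.
\bibitem{K09} M. Kahle. Topology of random clique complexes. \emph{Discrete Math.} 309 (2009), 1658--1671.
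\bibitem{K14} M. Kahle. Sharp vanishing thresholds for cohomology of random flag complexes. \emph{Ann. of Math.} 179 (2014), 1085--1107.
\bibitem{KK} R. Kleinberg and J. Kleinberg. Isomorphism and embedding problems for infinite limits of scale-free graphs. \emph{Proc. SODA}, 2005.
\bibitem{LP} Z. Luria and Y. Peled. On simple connectivity of random 2-complexes. \emph{Discrete Comput. Geom.} 67 (2022), 17--32.
\bibitem{LS} R. Lyons and O. Schramm. Indistinguishability of percolation clusters. \emph{Ann. Probab.} 27 (1999).
\bibitem{Price} D. de Solla Price. A general theory of bibliometric and other cumulative advantage processes. \emph{J. Amer. Soc. Inform. Sci.} 27 (1976).
\bibitem{Sen} D. S\'enizergues. Geometry of weighted recursive and affine preferential attachment trees. \emph{Electron. J. Probab.} 26 (2021).
\bibitem{Siu} C. Siu. The topological behavior of preferential attachment graphs. arXiv:2406.17619.
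\bibitem{SSYH} C. Siu, G. Samorodnitsky, C. L. Yu and R. He. The asymptotics of the expected Betti numbers of preferential attachment clique complexes. arXiv:2305.11259.
\end{thebibliography}

\end{document}
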